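# Murphy's law for versal deformations of smooth projective toric threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilten and Turo computed the second-order obstruction to deforming a smooth complete toric variety and found a threefold for which it is nonzero. We show that every singularity type of finite type over $\mathbb Z$ occurs on the versal deformation space of a smooth projective toric threefold, arbitrarily close to the toric point. We also show that the first nonzero obstruction can have any prescribed order. Both results follow from a computation of the versal deformation space of a class of toric threefolds, to all orders and in all characteristics.

## 1. Introduction

### Known results

Let $X$ be a smooth complete toric variety. Ilten [I] described $H^1(X,T_X)$ and proved that toric surfaces are unobstructed. Ilten and Turo [IT] gave a combinatorial formula for the cup product $H^1(T_X)\times H^1(T_X)\to H^2(T_X)$ in characteristic $\ne2,3$. They deduced that some smooth projective toric threefold is obstructed, and asked whether the deformation space is always cut out by quadrics.

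The strongest later results are those of Ilten and Robins [IR], in characteristic zero. They give an order-by-order procedure for computing the hull, with formulas for higher obstructions. They find threefolds whose first obstruction is cubic, a hull with a generically non-reduced component, and hulls with two components of arbitrarily different dimensions. They pose the problem of determining which spaces occur.

Both papers observe that Murphy's law, in the sense of Vakil [V], fails at the toric point. Indeed, by [IV, Theorem 6.5] the hull is never a fat point. This led Ilten and Turo to suggest that these deformation spaces, although obstructed, might admit a complete explicit description. We show that they nevertheless contain all singularities.

### New results

A fan defines a toric scheme $X$ over $\mathbb Z$. Let $\Lambda$ be a complete Noetherian local ring with residue field $k$, for example $\Lambda=k$ or $\Lambda=\mathbb Z_p$. Write $R_\Lambda(X)$ for the hull of the deformation functor of $X_k$ on Artinian local $\Lambda$-algebras with residue field $k$.

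Write $R\sim R'$ if $R[[s_1,\dots,s_a]]\cong R'[[s_1,\dots,s_b]]$ as $\Lambda$-algebras for some $a,b$. A **model** for $X$ is an affine scheme $W$ of finite type over $\mathbb Z$, with a point $0\in W(\mathbb Z)$, such that
$$R_\Lambda(X)\sim\widehat{\mathcal O}_{W_\Lambda,0}\qquad\text{for every }\Lambda .$$
The completion is taken at the $k$-point determined by $0$.

**Theorem A.** *Let $Y$ be a scheme of finite type over $\mathbb Z$ and let $q\in Y$. There exist a smooth projective toric threefold $X$, a model $W$ for $X$, an open subscheme $U\subset W$, and a smooth morphism $\varphi:U\to Y$ whose image contains $q$. Moreover, for every algebraically closed field $\Omega$, each nonempty fibre of $U(\Omega)\to Y(\Omega)$ has $0$ in its Zariski closure.*

A *singularity type* is an equivalence class of pointed schemes under the relation generated by smooth pointed morphisms [V].

**Corollary 1 (Murphy's law).** *Let $Y,q,X$ be as in Theorem A.*

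1. *Let $k$ be the prime field of $\kappa(q)$. Let $\mathcal M$ be a scheme of finite type over $\mathbb Z$ carrying a deformation of $X_k$ that is formally versal at a $k$-point $v$. Then some generization of $v$ in $\mathcal M$ has the singularity type of $(Y,q)$.*
2. *Let $\eta\in Y(\mathbb C)$ lie over $q$. Every neighbourhood of the origin in the Kuranishi space of $X_{\mathbb C}$ contains a point whose analytic germ agrees with $(Y_{\mathbb C},\eta)$ up to smooth factors.*

Dimension three is optimal by [I], and passing to nearby points is necessary by [IV]. There are also consequences at the toric point itself.

**Corollary 2.** *Over any algebraically closed field, each of the following is unbounded on hulls of smooth projective toric threefolds:*

- *the number of minimal primes;*
- *the number of embedded primes;*
- *the largest length at a minimal prime;*
- *the Cohen–Macaulay defect $\dim-\operatorname{depth}$.*

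*For every prime $p$, there is such a threefold for which $\operatorname{Spec}R_{\mathbb Z_p}(X)$ has an irreducible component supported in characteristic $p$.*

The next theorem extends the obstruction orders $2$ of [IT] and $3$ of [IR] to all orders.

**Theorem B.** *For every $n\ge2$ there is a smooth projective toric threefold $X$ such that, for every $\Lambda$,*
$$R_\Lambda(X)\sim\Lambda[[x_1,\dots,x_n]]/(x_1x_2\cdots x_n).$$
*In particular, over any field its first nonzero obstruction has order exactly $n$.*

Both theorems rest on the following computation. In §3 we define a family of rational surfaces $S_t$, for $t\in\mathbb A^{2n}$. Given a line bundle $L$ on this family of negative degree on its ruling, the pairs $(t,e)$ with $e\in H^1(S_t,L)$ form an affine scheme $W(n,L)$.

**Theorem C.** *Every $W(n,L)$ is a model for some smooth projective toric threefold.*

These results hold in every dimension $\ge3$. By the Künneth formula, replacing $X$ by $X\times\mathbb P^m$ induces isomorphisms on $H^1(T)$ and $H^2(T)$, so it preserves the hull. As a complement, §7 extends the cup product formula of [IT], for smooth $X$, to all positive degrees and all characteristics.

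### Method

The scheme $W(n,L)$ is versal for a toric $\mathbb P^1$-bundle *together with a section* (§3). Toric blow-ups and flops make the section rigid, so that it can be forgotten (§4). For suitable $L$, a general extension class $e$ produces a second section that persists in every deformation. The two sections meet over a line arrangement, which therefore persists too (§5).

We then apply Mnëv–Sturmfels universality [LV]. Encoding an incidence scheme by curves on a blown-up plane is an idea of Vakil [V]. Payne [P] applied universality to a different toric moduli problem, that of toric vector bundles. We use standard toric geometry [CLS] freely.

## 2. Preliminaries on deformations

Fix $\Lambda$ and $k$. The letters $A,A'$ denote Artinian local $\Lambda$-algebras with residue field $k$. In this section all varieties are smooth, projective and geometrically connected.

We write $\operatorname{Def}(X)$ for the groupoid-valued deformation functor of $X$. We write $\operatorname{Def}(X,Z)$ for that of $X$ with a closed subvariety $Z$, and similarly for chains of subvarieties. We use four standard facts.

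**(F1)** If $H^1(N_{Z/X})=0$, then $\operatorname{Def}(X,Z)\to\operatorname{Def}(X)$ is smooth. If also $H^0(N_{Z/X})=0$, it is an equivalence.

**(F2)** If $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$, every line bundle on $X$ extends to every deformation of $X$, uniquely up to isomorphism.

**(F3)** Suppose $\pi:X'\to X$ satisfies $R\pi_*\mathcal O_{X'}=\mathcal O_X$. For a deformation $X'_A$, the ringed space $(X,\pi_*\mathcal O_{X'_A})$ is a deformation of $X$. This construction is functorial and commutes with base change in $A$. If $\pi$ already extends to a morphism of deformations $X'_A\to X_A$, it recovers $X_A$. See [W, CvS].

**(F4)** If two complete Noetherian local $\Lambda$-algebras are versal for the same functor, both are power series rings over a minimal versal ring [St, Tag 06T5]. In particular they are related by $\sim$.

The next lemma is also known; compare [LS].

**Lemma 2.1.** *Let $\pi:\widetilde X\to X$ be the blow-up of a smooth subvariety $Z$ of codimension two. Blowing up gives an equivalence $\operatorname{Def}(X,Z)\simeq\operatorname{Def}(\widetilde X)$.*

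*Proof.* The normal bundle of the exceptional divisor $F$ has degree $-1$ on the fibres of $F\to Z$, so it has no cohomology. By (F1), a deformation $\widetilde X_A$ contains a unique deformation $F_A$ of $F$.

Apply (F3) to $\widetilde X_A$ and $F_A$. This gives deformations $X_A$ and $Z_A$ and a morphism $Z_A\to X_A$. The morphism is a closed immersion because it is one over $k$.

The inclusion $I_{Z_A}\mathcal O_{\widetilde X_A}\subset\mathcal O(-F_A)$ is an equality by Nakayama's lemma. We obtain a morphism $\widetilde X_A\to\operatorname{Bl}_{Z_A}X_A$ of flat $A$-schemes. It is an isomorphism over $k$, hence an isomorphism. This construction is functorial and inverse to blowing up. ∎

## 3. The schemes $W(n,L)$

### A family of surfaces

Fix $n\ge1$. Put
$$B=\mathbb Z[a_1,c_1,\dots,a_n,c_n],\qquad T=\operatorname{Spec}B .$$
Let $x,y$ be coordinates on $\mathbb A^2\subset\mathbb P^2$, and let $o$ be the common point at infinity of the lines $x=\text{const}$.

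Start with $\mathcal S^{(0)}=\operatorname{Bl}_o\mathbb P^2_T$ and its open chart $V_0=\operatorname{Spec}B[x,y_0]$, where $y_0=y$. For $i=1,\dots,n$, let $\mathcal S^{(i)}$ be the blow-up of $\mathcal S^{(i-1)}$ along the section
$$\{x=a_i,\ y_{i-1}=c_i\}\subset V_{i-1}.$$
It contains the chart
$$V_i=\operatorname{Spec}B[x,y_i],\qquad y_{i-1}=c_i+(x-a_i)y_i .$$
The family $\mathcal S=\mathcal S^{(n)}\to T$ is smooth and projective. For a point $t$ of $T$ with values in any ring, $S_t$ denotes the base change.

Let $H$ be the class of a line, $\Gamma$ the exceptional divisor over $o$, and $E_i$ the total transform of the $i$-th exceptional divisor. Let $K$ be the relative canonical class. The class $f=H-\Gamma$ is the fibre class of the ruling $x:\mathcal S\to\mathbb P^1_T$, so it is nef on every fibre. For $l\le i$, the divisor $E_l$ is cut out on $V_i$ by $x-a_l$.

The fibre $S_0$ over the origin is toric. Its rays, in cyclic order, are
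$$(1,0),\ (1,1),\ \dots,\ (1,n),\ (0,1),\ (-1,-1),\ (0,-1).\tag{1}$$
The last two rays correspond to a fibre $f$ and to $\Gamma$.

Let $T^\circ\subset T$ be the open set where the $a_i$ are pairwise distinct. Over $T^\circ$, the family is the blow-up of $\mathbb P^2$ at $o$ and at the points $p_i=(a_i,b_i)$, where
$$b_i=\sum_{l\le i}c_l\prod_{h<l}(a_i-a_h).\tag{2}$$
This system is triangular in the $c_l$, with invertible diagonal. Thus $T^\circ$ is the space of ordered $n$-tuples of points of $\mathbb A^2$ with distinct $x$-coordinates.

### Extensions

Let $L$ be a line bundle on $\mathcal S$ with $L\cdot f<0$. We use the same letter for its restrictions. On every fibre, $L$ has cohomology only in degrees $1$ and $2$.

Hence $R\Gamma(\mathcal S,L)$ is represented, compatibly with base change, by a map $\Phi$ of finite projective $B$-modules in degrees $1$ and $2$. These modules are free by the Quillen–Suslin theorem, so $\Phi$ is a matrix of integer polynomials. Define
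$$W(n,L)=\{(t,e):\Phi(t)e=0\},\qquad 0=(0,0).$$
With values in any ring, a point of $W(n,L)$ is a point $t$ of $T$ together with a class $e\in H^1(S_t,L)$.

Such a point determines an extension
$$0\to L\to\mathcal E\to\mathcal O\to0$$
on $S_t$. It therefore determines the bundle of lines $\mathbb P(\mathcal E)$ with its section $\mathbb P(L)$.

At the origin we obtain a smooth projective toric threefold $P=\mathbb P(L\oplus\mathcal O)$ over $S_0$. We denote its invariant section $\mathbb P(L)$ by $\Theta_0$.

**Proposition 3.1.** *The ring $\widehat{\mathcal O}_{W(n,L)_\Lambda,0}$ is versal for deformations of $(P,\Theta_0)$.*

*Proof.* Let $A'\to A$ be surjective, and let $(t,e)$ be an $A$-point reducing to $0$. Let $(P',\Theta')$ be a lift to $A'$ of the associated pair. We must show that it comes from a lift of $(t,e)$.

By (F3), the bundle projection lifts to $P'\to S'$, where $S'$ lifts $S_t$. Apply Lemma 2.1 $n+1$ times. The tower $S_t\to\mathbb P^2_A$ then lifts to a tower of blow-ups of sections, from $S'$ down to a deformation of $\mathbb P^2$.

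Since $H^1(T_{\mathbb P^2})=0$, this deformation is $\mathbb P^2_{A'}$, compatibly with the identification over $A$. After a projective transformation that is the identity over $A$, the first centre is $o$. Inductively, each later centre lies in the open chart $V_{i-1}$, because $\operatorname{Spec}A'$ has only one point. Its coordinates lift those over $A$. Thus $S'=S_{t'}$ for a lift $t'$ of $t$.

Now $P'\to S_{t'}$ is smooth with fibres $\mathbb P^1$, and $\Theta'$ is a section, since both assertions hold over $k$. Such data are equivalent to an extension
$$0\to L'\to\mathcal E'\to\mathcal O\to0$$
with $L'$ invertible. Explicitly, $\mathcal E'$ is the dual of the direct image of $\mathcal O(\Theta')$.

By (F2), $L'\cong L|_{S_{t'}}$. Automorphisms of $L|_{S_t}$ are units of $A$, and these lift to $A'$. So the isomorphism can be chosen to extend the given one over $A$. The resulting class $e'\in H^1(S_{t'},L)$ lifts $e$, and $(t',e')$ induces $(P',\Theta')$. ∎

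## 4. Making the section rigid

Call $(X,\Theta)$ a **good pair** if $X$ is a smooth projective toric threefold, $\Theta$ is an invariant prime divisor, and every nef class on $\Theta$ is the restriction of a nef class on $X$. The pair $(P,\Theta_0)$ is good, because $P$ retracts onto $\Theta_0$.

We use two operations on good pairs. In both, $C\subset\Theta$ is an invariant curve, and $C^2$ denotes its self-intersection in $\Theta$.

**Lemma 4.1 (blow-up).** *Suppose $C^2\ge-1$. Let $\widetilde X=\operatorname{Bl}_CX$, and let $\widetilde\Theta\cong\Theta$ be the strict transform. Then $(\widetilde X,\widetilde\Theta)$ is good, and*
$$N_{\widetilde\Theta/\widetilde X}=N_{\Theta/X}(-C).$$
*There is a smooth morphism $\operatorname{Def}(\widetilde X,\widetilde\Theta)\to\operatorname{Def}(X,\Theta)$. It is an equivalence if $C^2=-1$.*

*Proof.* Goodness follows by pulling back nef classes. The formula for the normal bundle follows from $\widetilde\Theta=\pi^*\Theta-F$, where $F$ is the exceptional divisor.

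Let $(\widetilde X_A,\widetilde\Theta_A)$ be a deformation. By Lemma 2.1, $\widetilde X_A=\operatorname{Bl}_{C_A}X_A$. The morphism $\widetilde\Theta_A\to X_A$ is a closed immersion, since it is one over $k$. Call its image $\Theta_A$.

The relative Cartier divisor $\widetilde\Theta_A\cap F_A$ of $\widetilde\Theta_A$ maps to $C_A$. This map is an isomorphism over $k$, hence an isomorphism. Therefore $C_A\subset\Theta_A$.

Conversely, given deformations $C_A\subset\Theta_A\subset X_A$, the inclusion of $\Theta_A$ lifts uniquely to the blow-up, because $C_A$ is Cartier in $\Theta_A$. Thus
$$\operatorname{Def}(\widetilde X,\widetilde\Theta)\simeq\operatorname{Def}(X,\Theta,C).$$
Finally, apply (F1) to $C\subset\Theta$, whose normal bundle is $\mathcal O_{\mathbb P^1}(C^2)$. ∎

**Lemma 4.2 (flop).** *Suppose $C^2=-1$ and $\Theta\cdot C=-1$. There is a good pair $(X^+,\Theta^+)$ such that $\Theta^+$ is obtained from $\Theta$ by contracting $C$, and*
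$$\operatorname{Def}(X^+,\Theta^+)\simeq\operatorname{Def}(X,\Theta).$$

*Proof. The fan.* Let $v_0$ be the ray generator of $\Theta$. Let $\langle v_0,v_1\rangle$ be the cone of $C$, with adjacent maximal cones $\langle v_0,v_1,w_1\rangle$ and $\langle v_0,v_1,w_2\rangle$. The hypotheses say that the wall relation is
$$w_1+w_2=v_0+v_1 .$$
Replace these two cones by $\langle w_1,w_2,v_0\rangle$ and $\langle w_1,w_2,v_1\rangle$. This defines a smooth complete toric threefold $X^+$.

The curve $C^+$ of $\langle w_1,w_2\rangle$ has normal bundle $\mathcal O(-1)^{\oplus2}$, and
$$\widetilde X:=\operatorname{Bl}_CX=\operatorname{Bl}_{C^+}X^+ .$$
The divisor $\Theta^+$ of $v_0$ is the contraction of $C\subset\Theta$. It meets $C^+$ transversally in one point, and its pullback to $\widetilde X$ is $\widetilde\Theta$.

*Goodness.* Let $D$ be an invariant divisor on $X$ with $D\cdot C=0$. Its support function is linear on the union of the two cones. It therefore defines a divisor $D^+$ on $X^+$ with the same pullback to $\widetilde X$, and $D^+\cdot C^+=0$. All other walls belong to both fans, and on the corresponding curves the degrees of $D$ and $D^+$ have the same sign.

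Given a nef class on $\Theta^+$, pull it back to $\Theta$ and extend it to a nef class $D$ on $X$. Then $D\cdot C=0$, and $D^+$ is a nef extension of the given class.

It remains to prove that $X^+$ is projective. Take $D$ as above, starting from an ample class on $\Theta^+$. Let $G$ be ample on $X$, and put
$$D_1=G+(G\cdot C)\,\Theta+\ell D .$$
Then $D_1\cdot C=0$, and $D_1$ is positive on invariant curves not contained in $\Theta$. For $\ell\gg0$ it is also positive on the invariant curves of $\Theta$ other than $C$.

So $D_1^+$ is positive on every invariant curve except $C^+$. Since $\Theta^+\cdot C^+=1$, the toric Kleiman criterion shows that $\ell'D_1^++\Theta^+$ is ample for $\ell'\gg0$.

*Deformations.* By (F1) and Lemma 2.1,
$$\operatorname{Def}(X^+)\simeq\operatorname{Def}(X^+,C^+)\simeq\operatorname{Def}(\widetilde X).$$
Let $\widetilde X_A\to X_A^+$ be corresponding deformations. By (F2), the lift of $\mathcal O(\widetilde\Theta)$ is the pullback of the lift of $\mathcal O(\Theta^+)$. By (F3) and the projection formula, these two line bundles have the same sections.

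Pullback is therefore a bijection from lifts of $\Theta^+$ to lifts of $\widetilde\Theta$. This gives $\operatorname{Def}(X^+,\Theta^+)\simeq\operatorname{Def}(\widetilde X,\widetilde\Theta)$. The latter is equivalent to $\operatorname{Def}(X,\Theta)$ by Lemma 4.1. ∎

**Proof of Theorem C.** Start with $(P,\Theta_0)$. The fan of $\Theta_0$ is (1). Suppose inductively, for $0\le i<n$, that we have reached a good pair whose surface $\Theta$ has rays
$$(1,i),\ \dots,\ (1,n),\ (0,1),\ (-1,-1),\ (0,-1).$$
Let $C$ and $\Gamma$ be the curves of $(1,i)$ and $(0,-1)$. The fan gives
$$C^2=-1,\qquad \Gamma^2=i-1\ge-1,\qquad \Gamma\cdot C=1 .$$
So Lemma 4.1 applies to both curves, any number of times. Blowing up $\Gamma$ lowers $\Theta\cdot C$ by one, and blowing up $C$ raises it by one. We can therefore arrange that $\Theta\cdot C=-1$. Lemma 4.2 then removes the ray $(1,i)$.

After $n$ such steps, $\Theta$ is a Hirzebruch surface with $\Gamma^2=n-1$ and $f^2=0$, on which $\Gamma+f$ is ample. Blow up each of $\Gamma$ and $f$ a further $\ell$ times. This twists the normal bundle of $\Theta$ by $-\ell(\Gamma+f)$.

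For $\ell\gg0$ we obtain a good pair $(X,\Theta)$ with $N_{\Theta/X}$ anti-ample. All choices were made on fans, independently of $\Lambda$ and $k$. Toric Kodaira vanishing holds in every characteristic [M], so
$$H^0(N_{\Theta/X})=H^1(N_{\Theta/X})=0 .$$
By (F1) and the two lemmas, there is a smooth morphism
$$\operatorname{Def}(X)\simeq\operatorname{Def}(X,\Theta)\longrightarrow\operatorname{Def}(P,\Theta_0).$$
Hence $R_\Lambda(X)$ is versal for deformations of $(P,\Theta_0)$. Proposition 3.1 and (F4) finish the proof. ∎

## 5. Universality

### Incidence schemes

An *incidence scheme* is the locally closed subscheme of $(\mathbb P^2_{\mathbb Z})^n\times(\mathbb P^{2\vee}_{\mathbb Z})^r$ parametrizing distinct points $p_1,\dots,p_n$ and distinct lines $l_1,\dots,l_r$ subject to the following conditions.

- The first four points are the standard projective frame.
- For prescribed sets $J_j$, the point $p_i$ lies on $l_j$ if $i\in J_j$, and does not lie on it otherwise.
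- Any two of the sets $J_j$ meet, and each has at least three elements.

We use the following theorem.

**Mnëv–Sturmfels universality** (Lee–Vakil [LV, Theorem 1.3, in the form stated in §2.1]). *For every pointed scheme $(Y,q)$ of finite type over $\mathbb Z$, there are an open subscheme $I$ of an incidence scheme and a smooth morphism $I\to Y$ whose image contains $q$.*

Fix such an $I$, with $n$ points and $r$ lines. Let $Z\subset\mathrm{PGL}_3\times I$ be the open set where the translated points lie in $\mathbb A^2$ and have distinct $x$-coordinates. The projection $Z\to I$ is smooth. It is surjective, because a general translate of any geometric configuration has these properties.

The first four translated points determine the element of $\mathrm{PGL}_3$, and each line is determined by two of its points. So $Z$ is a locally closed subscheme of $T^\circ$. More precisely, it is open in the closed subscheme of $T^\circ$ defined by the conditions
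$$\text{the points }p_i,\ i\in J_j,\text{ are collinear}\qquad(j=1,\dots,r).\tag{3}$$

### The line bundle

On $\mathcal S$ define the classes
$$C_j=H-\sum_{i\in J_j}E_i,\qquad C=\sum_jC_j .$$
Over $Z$, each line has an equation $y=\alpha x+\beta$, and so avoids $o$. Its strict transform is a divisor of class $C_j$ on $\mathcal S_Z$, smooth over $Z$ with fibres $\mathbb P^1$. We denote this divisor by $C_j$ too.

These divisors are pairwise disjoint, because any two lines meet at a marked point. Put $m_j=-C_j^2=|J_j|-1>0$.

Choose a relatively ample class $G$ on $\mathcal S$. After replacing it by a multiple, we may assume that:

- $H^i(S_t,K+G)=0$ for all $i>0$ and all $t\in T$;
- $G\cdot C_j=\nu_jm_j$ for positive integers $\nu_j$.

Define
$$Q=G+\sum_j\nu_jC_j,\qquad L=-Q-C .$$
Then $Q\cdot C_j=0$ for all $j$, and $L\cdot f<0$. Let $W=W(n,L)$.

**Lemma 5.1.** *For every $z\in Z$ and $i=0,1$,*
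$$H^i(S_z,-Q)=H^i(S_z,C-Q)=0 .$$

*Proof.* For integers $0\le\beta_j\le\nu_j$, put $G_\beta=G+\sum\beta_jC_j$. We claim that $K+G_\beta$ has no higher cohomology on $S_z$. This holds for $\beta=0$.

If $\beta_j<\nu_j$, adjunction gives an exact sequence
$$0\to\mathcal O(K+G_\beta)\to\mathcal O(K+G_\beta+C_j)\to\mathcal O_{\mathbb P^1}\big((\nu_j-\beta_j)m_j-2\big)\to0 .$$
The last term has degree at least $-1$, so the claim follows by induction. Apply the claim to $G_\beta=Q$ and to $G_\beta=Q-C$, and use Serre duality. ∎

**Proposition 5.2.** *The scheme $W$ has an open subscheme $U$ whose projection to $T$ factors through $Z$ and makes $U$ a $\mathbb G_m^r$-torsor over $Z$.*

*Proof. Step 1: the restriction of $W$ to $Z$.* On $\mathcal S_Z$ there is an exact sequence of $Z$-flat sheaves
$$0\to L\to\mathcal O(-Q)\to\bigoplus_j\mathcal O(-Q)|_{C_j}\to0.\tag{4}$$
By Lemma 5.1 and cohomology and base change, $H^0$ and $H^1$ of the middle term vanish over every affine $Z$-scheme $Z'$. Hence
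$$H^1(\mathcal S_{Z'},L)=\bigoplus_jH^0\big((C_j)_{Z'},\mathcal O(-Q)\big).$$
Since $Q\cdot C_j=0$, the direct image of $\mathcal O(-Q)|_{C_j}$ is a line bundle on $Z$, and its formation commutes with base change. So $W\times_TZ$ is the total space of a direct sum of $r$ line bundles.

Let $U\subset W\times_TZ$ be the open set where all $r$ components are nonzero. It is a $\mathbb G_m^r$-torsor over $Z$ and a locally closed subscheme of $W$. We must show that it is an open subscheme of $W$.

*Step 2: a second section.* Let $u\in U$. Work over $\kappa(u)$, and let $S$ be the corresponding surface. The point $u$ gives a nowhere vanishing section $s$ of $\mathcal O(-Q)|_C$. Its extension is the pullback of (4) along $s$:
$$\mathcal E=\{(\alpha,\beta)\in\mathcal O(-Q)\oplus\mathcal O:\ \alpha|_C=\beta s\}.$$
Because $s$ vanishes nowhere, the first projection is surjective. This gives a second exact sequence
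$$0\to\mathcal O(-C)\to\mathcal E\to\mathcal O(-Q)\to0 .$$
The composite $\mathcal O(-C)\to\mathcal E\to\mathcal O$ is the natural inclusion.

The subbundle $\mathcal O(-C)$ defines a section of $\mathbb P(\mathcal E)$ with normal bundle $\mathcal O(C-Q)$. By Lemma 5.1, this normal bundle has $H^1=0$.

*Step 3: the lines persist.* Let $A=\mathcal O_{W,u}/\mathfrak m_u^N$, for any $N\ge1$. Let $S_A$ and $\mathcal E_A\to\mathcal O_{S_A}$ be the induced surface and extension.

By (F1), the second section lifts to $\mathbb P(\mathcal E_A)$. The lift is again a section, so it corresponds to a line subbundle $\mathcal G\subset\mathcal E_A$ lifting $\mathcal O(-C)$. The composite $\mathcal G\to\mathcal O_{S_A}$ lifts the equation of $C$. It therefore defines a relative effective Cartier divisor lifting $C$.

The connected components of this divisor lift the individual curves $C_j$. By (F2), the lift of $C_j$ has class $H-\sum_{i\in J_j}E_i$. Adding $\sum_{i\in J_j}E_i$ to it gives the divisor of an element of
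$$H^0(S_A,H)=H^0(\mathbb P^2_A,\mathcal O(1)).$$
This linear form is nonzero modulo $\mathfrak m_A$, and it vanishes on the sections $p_i$ for $i\in J_j$.

Thus (3) holds over $A$, and $\operatorname{Spec}A\to W$ factors through $U$. The ideal of $U$ in $\mathcal O_{W,u}$ is therefore contained in $\bigcap_N\mathfrak m_u^N=0$. This holds for every $u\in U$, so $U$ is an open subscheme of $W$. ∎

**Proof of Theorem A.** By Theorem C, $W$ is a model for a smooth projective toric threefold $X$. The composite
$$\varphi:U\to Z\to I\to Y$$
is smooth, and its image contains $q$.

Let $u\in U(\Omega)$ lie over $z\in Z(\Omega)$. The action $\lambda\cdot(x,y)=(\lambda x,\lambda^ny)$ of $\mathbb G_m$ on the plane induces an action on $Z$ that preserves the fibres of $Z\to I$. By (2), it is given on $T^\circ$ by
$$a_i\mapsto\lambda a_i,\qquad c_i\mapsto\lambda^{n+1-i}c_i .$$
All weights are positive, so $\lambda z\to0$ in $T$ as $\lambda\to0$.

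For every $\lambda\in\Omega^*$, the fibre of $\varphi$ through $u$ contains $U_{\lambda z}$. This set is dense in the vector space $W_{\lambda z}$. The closure of the fibre therefore contains every point $(\lambda z,0)$, and hence contains the origin. ∎

**Proof of Corollary 1.** (1) By Theorem A, the closure of $\varphi^{-1}(q)$ contains the origin of $W_k$. So some $w\in\varphi^{-1}(q)$ specializes to the origin, and $(W,w)$ has the singularity type of $(Y,q)$.

Take $\Lambda=\mathbb Q$ or $\mathbb Z_p$, according to $k$. By (F4), $\widehat{\mathcal O}_{\mathcal M,v}\sim\widehat{\mathcal O}_{W,0}$. Pointed schemes of finite type over $\mathbb Z$ with isomorphic complete local rings have a common étale neighbourhood [A2, Corollary 2.6]. Apply this to $\mathcal M\times\mathbb A^a$ and $W\times\mathbb A^b$, for suitable $a,b$.

Generizations lift along étale morphisms. Lift $(w,0)$ to the common neighbourhood and project it to $\mathcal M$. This gives the required point.

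(2) Analytic germs with isomorphic completions are isomorphic [A1]. So the Kuranishi germ and $(W_{\mathbb C},0)$ agree up to smooth factors. The fibre $\varphi^{-1}(\eta)$ is nonempty and constructible, so its Euclidean closure equals its Zariski closure, which contains $0$. At each point of this fibre, $W_{\mathbb C}$ is smooth over $(Y_{\mathbb C},\eta)$. ∎

**Proof of Corollary 2.** Each of the four invariants does not increase under localization, does not decrease under a flat local homomorphism, and is unchanged by adjoining power series variables.

Let $\Omega$ be the given field. Choose $Y$, defined by a monomial ideal, so that the invariant in question is as large as desired at the origin $\eta\in Y(\Omega)$. Apply Theorem A at the image $q$ of $\eta$. Some point $w\in U_\Omega$ over $\eta$ specializes to $0$.

The ring $\mathcal O_{W_\Omega,w}$ is flat over $\mathcal O_{Y_\Omega,\eta}$ and is a localization of $\mathcal O_{W_\Omega,0}$. The completion of the latter ring is related to the hull by $\sim$. This proves the first assertion.

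For the last assertion, take $Y=\operatorname{Spec}\mathbb F_p$. Then $p=0$ on $U$, so $\mathcal O_{W,0}$ has a minimal prime containing $p$. This property passes to the completion and is invariant under $\sim$. ∎

## 6. Obstructions of arbitrary order

**Proof of Theorem B.** On $\mathcal S$ put
$$D_i=(n-1)f-E_2-\dots-E_i,\qquad g_i=\prod_{l=2}^i(x-a_l)\qquad(1\le i\le n).$$
We claim that $R\Gamma(\mathcal S,D_i)$ is concentrated in degree zero, where it equals $g_i\cdot B[x]_{\le n-i}$. For $i=1$ this is the cohomology of $\mathcal O(n-1)$ on $\mathbb P^1_T$.

Suppose the claim holds for $i-1$. The line bundle $\mathcal O(D_{i-1})$ is pulled back from $\mathcal S^{(i-1)}$, and $g_{i-1}$ generates it on $V_{i-1}$. Restriction to $E_i$ is therefore the map
$$g_{i-1}h\longmapsto h(a_i)\in B=R\Gamma(E_i,\mathcal O).$$
This map is surjective, with kernel $g_i\cdot B[x]_{\le n-i}$. The claim follows. In particular, $R\Gamma(\mathcal S,D_n)=B\,g_n$.

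Let $F\cong\mathbb P^1_T$ be the strict transform in $\mathcal S^{(1)}$ of the fibre $x=a_1$. It is disjoint from $V_1$, so the later blow-ups do not affect it. The bundle $\mathcal O(D_n)$ is trivial on $F$, and restriction to $F$ sends $g_n$ to
$$\delta=g_n(a_1)=\prod_{l=2}^n(a_1-a_l).$$
Hence $R\Gamma(\mathcal S,D_n-F)$ is the complex $B\xrightarrow{\delta}B$ in degrees $0,1$.

Set $L=K-D_n+F$, so that $L\cdot f=-2$. By relative Serre duality, $R\Gamma(\mathcal S,L)$ is the complex $B\xrightarrow{\delta}B$ in degrees $1,2$. Therefore
$$W(n,L)=\operatorname{Spec}B[e]\big/\big(e\,(a_1-a_2)\cdots(a_1-a_n)\big).$$
The $n$ factors are part of a coordinate system over $\mathbb Z$, so Theorem C gives the stated ring. The least order of an equation in a minimal presentation is unchanged by adjoining power series variables. It is thus $n$ for the hull. ∎

## 7. The cup product in all degrees

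Running the argument of [IT] with relative cochains removes its restrictions on degree and characteristic.

Let $X$ be a smooth complete toric variety over any field. Let $\Delta$ be the full simplex on the set of maximal cones, with a fixed ordering. For a ray $\rho$ and a character $u$, write $\rho(u)$ for the pairing of $u$ with the primitive generator of $\rho$.

Call a ray $\epsilon$ *negative* for $(\rho,u)$ if $\epsilon(u)<-\delta_{\epsilon\rho}$, where $\delta_{\epsilon\rho}$ is the Kronecker symbol. Let $N_{\rho,u}\subset\Delta$ consist of the sets of cones that share a negative ray. It is the nerve of the closed cover used in [IT].

The degree $u$ part of the ordered Čech complex of $\mathcal O(D_\rho)$ is $C^\bullet(\Delta,N_{\rho,u})$. As in [IT, Proposition 3.1], whose proof is independent of the characteristic, its cohomology in positive degrees vanishes unless $\rho(u)=-1$, and
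$$H^i(X,T_X)=\bigoplus_{\rho(u)=-1}H^i(\Delta,N_{\rho,u})\qquad(i\ge1).$$
A cocycle $\alpha$ corresponds to $\alpha\,\partial_{\rho,u}$, where $\partial_{\rho,u}(\chi^v)=\rho(v)\chi^{u+v}$.

**Proposition 7.1.** *Let $\rho(u)=\rho'(u')=-1$ and $i,j\ge1$. Let $\alpha\in H^i(\Delta,N_{\rho,u})$ and $\beta\in H^j(\Delta,N_{\rho',u'})$, and form their simplicial cup product*
$$\alpha\smile\beta\in H^{i+j}(\Delta,N_{\rho,u}\cup N_{\rho',u'}).$$
*The bracket $[\alpha,\beta]\in H^{i+j}(X,T_X)$ vanishes unless exactly one of $\rho(u')$ and $\rho'(u)$ is zero.*

- *If $\rho(u')=0\ne\rho'(u)$, it is the image of $-\rho'(u)\,\alpha\smile\beta$ in $H^{i+j}(\Delta,N_{\rho,u+u'})$.*
- *If $\rho'(u)=0\ne\rho(u')$, it is the image of $\rho(u')\,\alpha\smile\beta$ in $H^{i+j}(\Delta,N_{\rho',u+u'})$.*

*Proof.* On ordered Čech cochains, the bracket is
$$(\alpha\smile\beta)\,\big(\rho(u')\,\partial_{\rho',u+u'}-\rho'(u)\,\partial_{\rho,u+u'}\big).\tag{5}$$
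This is zero if $\rho=\rho'$, so assume $\rho\ne\rho'$. If $\rho'(u)\ne0$, we claim that
$$N_{\rho,u+u'}\subset N_{\rho,u}\cup N_{\rho',u'} .$$
Let $\epsilon$ be negative for neither $(\rho,u)$ nor $(\rho',u')$. If $\epsilon\ne\rho'$, then $\epsilon(u+u')\ge-\delta_{\epsilon\rho}$. If $\epsilon=\rho'$, then $\rho'(u)\ge1$, so $\epsilon(u+u')\ge0$. In both cases $\epsilon$ is not negative for $(\rho,u+u')$, which proves the claim.

Thus the second term of (5) comes from a cocycle of $(\Delta,N_{\rho,u+u'})$. Its class vanishes unless $\rho(u+u')=-1$, that is, unless $\rho(u')=0$. The first term is treated symmetrically. ∎
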